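\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title[From two to arbitrarily many solutions]{From two to arbitrarily many solutions for a non-variational elliptic problem with critical growth in the gradient}
\author{Claude}
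\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35J25, 35J62, 35B25}
\keywords{Quadratic growth in the gradient, number of solutions, Lazer--McKenna conjecture, topological degree}

\begin{abstract}
This paper deals with the number of solutions of
\begin{equation*}
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x),\qquad u\in H^1_0(\Omega)\cap L^\infty(\Omega),
\leqno{(P_\lambda)}
\end{equation*}
in a bounded domain $\Omega\subset\R^N$, $N\ge2$. If $\mu$ is not constant there is no variational structure, and the known results provide two solutions. For $c$, $\mu$ smooth and positive and $h$ bounded, we prove that the number of solutions tends to infinity as $\lambda\to+\infty$. This is obtained for all such coefficients if $(-1)^N\chi(\Omega)<0$, for instance on every smooth convex domain of $\R^3$. On an arbitrary smooth domain it is obtained for an open and dense set of functions $\mu$, and for $\mu$ constant. This answers, in these cases, a question of De Coster and Jeanjean. For small $\lambda>0$ we determine the exact number of solutions, with measurable coefficients: it is two if $(P_0)$ is solvable and zero otherwise.
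\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of solutions, for $\lambda>0$, of the Dirichlet problem
\begin{equation*}
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x),\qquad u\in H^1_0(\Omega)\cap L^\infty(\Omega).
\leqno{(P_\lambda)}
\end{equation*}
Our standing hypothesis, taken from \cite{DJ}, is
$$
\left\{\begin{array}{c}
\Omega\subset\R^N,\ N\ge2, \mbox{ is a bounded domain of class } C^{1,1},\\[1mm]
c,\,h\in L^p(\Omega)\mbox{ with } p>N,\qquad c\gneqq0,\\[1mm]
\mu \mbox{ is measurable and } 0<\mu_1\le\mu(x)\le\mu_2 .
\end{array}\right.
\leqno{\mathbf{(A)}}
$$
Under $(A)$, weak solutions belong to $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$, see \cite[Theorem 2.2]{DJ}, and they satisfy the equation almost everywhere.

When $\lambda c\le-\alpha_0<0$, existence and uniqueness go back to Boccardo, Murat and Puel \cite{BMP} and to Barles and Murat \cite{BaMu}. Uniqueness persists for all $\lambda\le0$ by \cite{ACJT}, but it is lost for $\lambda>0$. Jeanjean and Sirakov \cite{JS} found two solutions for constant $\mu$ and small data, using an exponential substitution and the mountain pass theorem. A non-constant $\mu$ destroys the variational structure. That case was treated by degree theory in \cite{ACJT} for $h\gneqq0$, and by De Coster and Jeanjean \cite{DJ} for general $h$.

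\begin{definition}
For $u,w\in C^1(\overline\Omega)$ we write $u\ll w$ if $w-u\ge t\,\dist(\cdot,\partial\Omega)$ in $\Omega$ for some $t>0$.
\end{definition}

\begin{thm}[{\cite[Theorem 1.3]{DJ}}]\label{thmDJ}
Assume $(A)$ and that $(P_0)$ has a solution. For small $\lambda>0$, $(P_\lambda)$ has two solutions $u_{\lambda,1}\ll u_{\lambda,2}$, and $\max u_{\lambda,2}\to+\infty$ as $\lambda\to0$.
\end{thm}

Other work has enlarged the class of equations: $\mu$ may vanish in \cite{So}, the coefficients may change sign in \cite{DFJ}, and the Laplacian is replaced by the $p$-Laplacian in \cite{DF} and by a fully nonlinear operator in \cite{NS}. The multiplicity statements keep the same form, namely that there are at least two solutions.

How many solutions are there? For $N=1$ and constant coefficients, the phase plane shows that there are many when $\lambda$ is large. This led De Coster and Jeanjean to ask whether $(P_\lambda)$ has more than two solutions for large $\lambda$, and whether this is related to the spectrum of the linear part \cite[Open problems 5 and 7]{DJ}. They also asked whether there are at most two solutions below the first eigenvalue \cite[Open problem 2]{DJ}. The first question is of the same nature as the conjecture of Lazer and McKenna \cite{LM} on Ambrosetti--Prodi problems, which was established for power and exponential nonlinearities in \cite{DY,dPM}. Those proofs end by locating a critical point of an energy, and no energy is available for $(P_\lambda)$. We are not aware of a result in dimension $N\ge2$ giving a third solution of $(P_\lambda)$.

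For large $\lambda$ we strengthen $(A)$ to
$$
\left\{\begin{array}{c}
\Omega\subset\R^N,\ N\ge2, \mbox{ is a bounded domain of class } C^{2},\\[1mm]
c,\,\mu\in C^2(\overline\Omega)\mbox{ are positive on }\overline\Omega,\qquad h\in L^\infty(\Omega).
\end{array}\right.
\leqno{\mathbf{(B)}}
$$
We denote by $\chi$ the Euler characteristic and by $\nu$ the exterior unit normal, and we set
$$
\Psi=(N-2)\ln c+(N+2)\ln\mu .
$$

\begin{definition}\label{defpeaks}
A family $(u_\lambda)$ has \emph{$k$ peaks} if there are points $x_1,\dots,x_k\in\Omega$, depending on $\lambda$, such that $\sqrt\lambda\,|x_i-x_j|\to\infty$ for $i\ne j$, $\sqrt\lambda\,\dist(x_i,\partial\Omega)\to\infty$, and
$$
u_\lambda^+(x)-\sum_{i=1}^k\frac{\big(2N-\lambda c(x_i)|x-x_i|^2\big)^+}{4\mu(x_i)}\to0
\quad\mbox{uniformly in $\Omega$, as }\lambda\to+\infty .
$$
\end{definition}

Our main result is the following. It requires neither a sign nor a smallness condition on $h$.

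\begin{thm}\label{thmmany}
Assume $(B)$ and one of the following conditions:
\begin{enumerate}
\item[(i)] $(-1)^N\chi(\Omega)<0$;
\item[(ii)] $\Psi$ has a non-degenerate critical point in $\Omega$ at which the largest eigenvalue of $D^2\Psi$ is positive and simple;
\item[(iii)] $\Psi|_{\partial\Omega}$ has a non-degenerate critical point at which $\partial_\nu\Psi<0$;
\item[(iv)] $\mu$ is constant.
\end{enumerate}
Then, for every $k\ge1$, there is $\lambda_k>0$ such that $(P_\lambda)$ has a sign-changing solution $u_\lambda$ for every $\lambda\ge\lambda_k$, and the family $(u_\lambda)$ has $k$ peaks. In particular the number of solutions of $(P_\lambda)$ tends to infinity as $\lambda\to+\infty$.
\end{thm}

Condition (i) puts no restriction on the coefficients. It holds for all contractible domains in odd dimension, and for all planar domains with at least two holes. Conditions (ii) and (iii) put no restriction on the domain, and one of them is generically satisfied.

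\begin{cor}\label{corgen}
Let $\Omega$, $c$ and $h$ be as in $(B)$. There is an open and dense subset of $\{\mu\in C^2(\overline\Omega)\mid\min\mu>0\}$, independent of $h$, for which the conclusions of Theorem \ref{thmmany} hold.
\end{cor}

The solutions exist for all large $\lambda$, with no condition on the position of $\lambda$ relative to the eigenvalues. They are governed by $\Psi$ and by the topology of $\Omega$.

\begin{remark}\label{rempar}
We do not reach all $\mu$ on all domains, and the parity of $N$ in (i) reflects a real obstruction. Let $N$ be even, $\Omega$ the unit ball, $J$ an orthogonal antisymmetric matrix and $D=(Jx)\cdot\nabla$. Consider the Dirichlet problem for $-\Delta u+aDu=\lambda u+|\nabla u|^2$, with $a\ne0$ arbitrarily small. Then $v=e^u$ solves $-\Delta v+aDv=\lambda v\ln v$, and testing with $Dv$ gives $Dv\equiv0$. So no family of solutions has $k\ge2$ peaks. An argument that only uses the size of the first order terms, as our proof under (i) does, cannot produce such families in an even dimensional ball.
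\end{remark}

\begin{remark}
The positivity of $c$ in $(B)$ cannot simply be dropped. If $c=0$ in a ball and $(P_\lambda)$ has a solution, testing with $\phi^2$ gives $\int h\phi^2\le\int|\nabla\phi|^2/\mu$ for all smooth $\phi$ supported in that ball. For suitable $h$ there is then no solution for any $\lambda$.
\end{remark}

Our second result gives the exact number of solutions for small $\lambda$, under $(A)$ alone.

\begin{thm}\label{thmtwo}
Assume $(A)$. There is $\lambda_0>0$ such that, for every $\lambda\in\,]0,\lambda_0[$,
\begin{enumerate}
\item[(i)] if $(P_0)$ has a solution, then $(P_\lambda)$ has exactly two solutions $u_{\lambda,1}\ll u_{\lambda,2}$, and $u_{\lambda,2}\gg0$;
\item[(ii)] if $(P_0)$ has no solution, then $(P_\lambda)$ has no solution.
\end{enumerate}
\end{thm}

This settles \cite[Open problem 2]{DJ} for small $\lambda$, and the first half of \cite[Open problem 6]{DJ}. Uniqueness was known for constant $\mu$ among solutions with $\lambda\|u\|_\infty\to0$ \cite[Proposition 5.2]{DJ}, a class which does not contain $u_{\lambda,2}$. For exact multiplicity in semilinear non-selfadjoint problems, see \cite{STZ}.

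To prove Theorem \ref{thmmany} we write $e^{\mu u}$ as a boundary layer plus $k$ copies of the Gaussian solution \cite{BM} of $-\Delta v=v\ln v$, which is non-degenerate \cite{dAMS}. We then reduce the problem to a vector field on the space of configurations of $k$ points. The points repel each other, are repelled by the boundary, and are driven by $-\nabla\Psi$. Under (i) the degree of this field is, up to sign, the Euler characteristic of the configuration space. Under (ii) and (iii) the total degree may vanish, and we isolate instead a straight chain of peaks, which has index $\pm1$.

The reduction method goes back to \cite{FW}. Clusters of peaks were found in \cite{KW}, peaks in the presence of a boundary layer in \cite{DY}, and peaks at distinct points for the logarithmic Schr\"odinger equation in \cite{LN}; all these problems are variational. Non-variational reductions are used for the Gierer--Meinhardt system, see for instance \cite{dPKW}, and Euler characteristics of configuration spaces appear in the degree formula of \cite{CL}.

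Section \ref{secprel} collects some tools. Section \ref{secbounds} contains the estimates needed for small $\lambda$, and Section \ref{secred} the reduction for large $\lambda$. The theorems are proved in Section \ref{secres}, except for the case of constant $\mu$, which is the subject of Section \ref{secconst}. Some questions are listed in Section \ref{secopen}, and a linear estimate is proved in the Appendix.

\smallskip
\noindent{\bf Notations.} We set $t^+=\max\{t,0\}$ and $\ln^+t=(\ln t)^+$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\lambda$, of the solutions and of the points under consideration, and $a\asymp b$ if $a\lesssim b\lesssim a$. Results of \cite{DJ} are numbered as in its arXiv version.

\section{Preliminary results}\label{secprel}

Let $\cQ[u]=-\Delta u-\mu|\nabla u|^2$. An upper solution of $(P_\lambda)$ is a function $w\in W^{2,p}(\Omega)$ with $\cQ[w]\ge\lambda cw+h$ in $\Omega$ and $w\ge0$ on $\partial\Omega$. We have the identities
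\begin{gather}
\cQ[(1-t)u+tw]=(1-t)\cQ[u]+t\cQ[w]+t(1-t)\mu|\nabla(u-w)|^2,\label{concave}\\
\cQ[w]-\cQ[u]=-\Delta(w-u)-\mu\nabla(u+w)\cdot\nabla(w-u).\label{diff}
\end{gather}
The linear operator in \eqref{diff} has a bounded drift. The weak and strong maximum principles and the Hopf lemma therefore give the next statement.

\begin{lem}\label{lemcomp}
Assume $(A)$ and let $u,w\in W^{2,p}(\Omega)$.
\begin{enumerate}
\item[(i)] If $\cQ[u]\le\cQ[w]$ in an open set $D\subset\Omega$ and $u\le w$ on $\partial D$, then $u\le w$ in $D$.
\item[(ii)] If $\lambda\ge0$, $u$ is a solution and $w\gneqq u$ an upper solution of $(P_\lambda)$, then $u\ll w$.
\end{enumerate}
\end{lem}

We shall also use the following facts. They are, respectively, Lemma 3.1 with Theorem 3.3, Lemma 2.4, and Theorem 2.1 with Lemma 4.2 of \cite{DJ}.

\begin{thm}\label{thmknown}
Assume $(A)$.
\begin{enumerate}
\item[(i)] There is $M_0>0$ such that $-M_0\le u\le M_0/\lambda$ for every solution $u$ of $(P_\lambda)$ with $0<\lambda\le1$.
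\item[(ii)] A set of such solutions which is bounded in $L^\infty(\Omega)$ is bounded in $W^{2,p}(\Omega)$.
\item[(iii)] If $(P_0)$ has an upper solution, then it has a solution.
\end{enumerate}
\end{thm}

\section{A priori bounds for small $\lambda$}\label{secbounds}

In this section we assume $(A)$, and ``solution'' means solution of $(P_\lambda)$ for some $\lambda\in\,]0,1]$. The first lemma combines two half-Harnack inequalities, an idea used in \cite{NS}.

\begin{lem}\label{lemosc}
For each compact set $K\subset\Omega$ there is $C>0$ such that every solution satisfies $\max_Ku-\min_Ku+\max_K|\nabla u|\le C$.
\end{lem}

\begin{proof}
By Theorem \ref{thmknown}(i), $\lambda cu+h$ is bounded in $L^p(\Omega)$. So the solution $z\in H^1_0(\Omega)$ of $-\Delta z=\lambda cu+h$ is bounded in $C^1(\overline\Omega)$. With $a_1=\mu_1/2$ and $a_2=2\mu_2$, the function $w=u-z$ satisfies
$$
a_1|\nabla w|^2-C\le-\Delta w\le a_2|\nabla w|^2+C .
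$$
Hence $-\Delta e^{a_1w}\ge-Ce^{a_1w}$ and $-\Delta e^{a_2w}\le Ce^{a_2w}$. Let $B_R\subset B_{2R}\subset B_{4R}\subset\Omega$ be concentric balls. We apply the weak Harnack inequality \cite[Theorem 9.22]{GT} to $e^{a_1w}$, with its exponent $q>0$, and the local maximum principle \cite[Theorem 9.20]{GT} to $e^{a_2w}$, with exponent $qa_1/a_2$. This gives
$$
\sup_{B_R}e^{qa_1w}\le C_R\int_{B_{2R}}e^{qa_1w}\le C_R'\inf_{B_R}e^{qa_1w}.
$$
As $\Omega$ is connected, the oscillation of $w$ is bounded on compact sets. Since $|\Delta w|\le C(1+|\nabla w|^2)$, the interior gradient estimate \cite[Chapter 4, Theorem 3.1]{LU} then bounds $\nabla w$ on compact sets.
\end{proof}

The next lemma shows that the difference of two solutions is controlled by its values on a fixed compact set.

\begin{lem}\label{lemK}
Let $B=2M_0+1$. There is a compact set $K\subset\Omega$ with non-empty interior such that, if $u_1$, $u_2$ solve the same problem $(P_\lambda)$ and $w=u_1-u_2$, then
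\begin{gather}
\max_{\overline\Omega}u_2\le\max_Ku_2+M_0+1,\label{K1}\\
w\le\max_Kw^++\frac{\lambda\max_{\overline\Omega}w}{2B}\Big(\max_{\overline\Omega}u_2+1-u_2\Big)\quad\mbox{in }\Omega,\label{K2}\\
\max_{\overline\Omega}w\le2\max_Kw^+.\label{K3}
\end{gather}
\end{lem}

\begin{proof}
Let $\zeta_0\in H^1_0(\Omega)$ solve $-\Delta\zeta_0=2(|h|+3Bc)\mathbf 1_{\Omega\setminus K}$. We take $K$ so large that $0\le\zeta_0\le\min\{1,1/\mu_2\}$. Then $\zeta=\mu_2^{-1}\ln(1+\mu_2\zeta_0)$ satisfies $0\le\zeta\le1$ and
$$
\cQ[\zeta]\ge\frac{-\Delta\zeta_0}{1+\mu_2\zeta_0}\ge|h|+3Bc\quad\mbox{in }\Omega\setminus K.
$$
Since $\lambda u_2\le B$, Lemma \ref{lemcomp}(i) gives $u_2\le\max_Ku_2^++\zeta$, and \eqref{K1} follows.

Next let $t=\lambda\max w/(2B)\in[0,1/2]$ and
$$
\beta=(1-t)u_2+t(\max u_2+\zeta)+\max_Kw^+ .
$$
Then $\beta\ge u_2+\max_Kw^+\ge u_1$ on $K\cup\partial\Omega$. By \eqref{concave} we have, in $\Omega\setminus K$,
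$$
\cQ[\beta]\ge\lambda cu_2+h+tc(3B-\lambda u_2)\ge\lambda cu_2+h+\lambda c\max w\ge\cQ[u_1].
$$
Hence $u_1\le\beta$ in $\Omega$, which gives \eqref{K2}. As $\lambda(\max u_2+1-u_2)\le B$, \eqref{K3} follows.
\end{proof}

\begin{lem}\label{lempos}
There is $M_1>0$ such that every solution with $\max u\ge M_1$ satisfies $u\gg0$.
\end{lem}

\begin{proof}
By \eqref{K1} and Lemma \ref{lemosc}, $\min_Ku\ge\max u-C$, which is positive if $M_1$ is large. Let $z_1,z_2\in H^1_0(\Omega)$ solve $-\Delta z_1=|h|+M_0c$ and $-\Delta z_2=\mathbf 1_K$. The function $u+z_1$ is superharmonic and $z_2$ is harmonic in $\Omega\setminus K$. Hence $u+z_1\ge(\min_Ku)\,z_2/\|z_2\|_\infty$. We conclude since $z_2\gg0$ and $z_1\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$.
\end{proof}

\section{Reduction to a finite dimensional problem}\label{secred}

We now assume $(B)$ and fix $k\ge1$ and $p>N$. We set
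$$
\eps=\lambda^{-1/2},\qquad\ell=|\ln\eps|,\qquad\Oe=\eps^{-1}\Omega,\qquad b=\nabla\ln\mu .
$$
The parameter $\eps$ is always small, $o(1)$ refers to $\eps\to0$, and $O(\eps^\infty)$ means $O(\eps^n)$ for every $n$. In formulas written in the variable $y\in\Oe$, the given functions of $x$ and their derivatives are evaluated at $x=\eps y$. We extend $c$ and $\ln\mu$ to $C^2$ functions on $\R^N$.

A direct computation shows that $u$ solves $(P_\lambda)$ if and only if $v(y)=e^{\mu(\eps y)u(\eps y)}$ is a positive solution of
\begin{equation}\label{eqv}
-\Delta v=cf(v)-2\eps(1+\ln v)\,b\cdot\nabla v+\eps^2v\,Q(\ln v)\ \mbox{ in }\Oe,\qquad v=1\ \mbox{ on }\partial\Oe,
\end{equation}
where $f(v)=v\ln|v|$ and $Q(z)=|b|^2z^2+(|b|^2-\operatorname{div}b)z+\mu h$.

\subsection*{The approximate solution}
Fix $s\in C^2(\R^N)$, positive in $\Omega$, with $s=\sqrt c\,\dist(\cdot,\partial\Omega)$ in $\overline\Omega$ near $\partial\Omega$. Then $|\nabla s|^2=c+O(s)$ in $\Omega$. Let $\cF_k$ be the set of $X=(x_1,\dots,x_k)\in\Omega^k$ with distinct entries, and put $y_i=x_i/\eps$, $c_i=c(x_i)$. The letter $\alpha$ runs over the two-element subsets of $\{0,\dots,k\}$; the index $0$ stands for the boundary. For distinct $i,j\ge1$ we define
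\begin{align*}
\rho_{ij}&=|x_i-x_j|,& d_{ij}&=\Big(\frac{c_i+c_j}2\Big)^{1/2}\frac{\rho_{ij}}\eps,& q_{ij}&=\frac{y_i+y_j}2,\\
\rho_{i0}&=s(x_i),& d_{i0}&=\sqrt2+\frac{\rho_{i0}}\eps,& q_{i0}&=y_i-\frac{d_{i0}}{2c_i}\nabla s(x_i),
\end{align*}
and
$$
d=\min_\alpha d_\alpha,\qquad\delta=e^{-d^2/16},\qquad\cE=\eps^2+d\,\delta^2 .
$$
We call $X$ \emph{admissible} if $d\ge\ell^{1/4}$. All the estimates of this section are uniform over admissible $X$. Let
\begin{align*}
r_i(y)&=\sqrt{c_i}\,|y-y_i|,& U_i&=e^{N/2-r_i^2/4}\qquad(1\le i\le k),\\
r_0(y)&=\sqrt2+s(\eps y)/\eps,& U_0&=e^{1/2-r_0^2/4},
\end{align*}
and
$$
U=\sum_{j=0}^kU_j,\qquad U_i'=U-U_i,\qquad r=\min_{0\le j\le k}r_j,\qquad B_i=\{y\in\overline\Oe\mid r_i\le\ell\}.
$$
Note that $U_0=1$ on $\partial\Oe$. The errors $S_j=\Delta U_j+cf(U_j)$ are
$$
S_i=(c-c_i)f(U_i)\quad(i\ge1),\qquad S_0=(c-|\nabla s|^2)f(U_0)-\tfrac12\eps r_0U_0\,\Delta s .
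$$
Thus we have in $\Oe$, for each fixed $n$,
\begin{equation}\label{basic}
\begin{gathered}
|S_j|\lesssim\eps(1+r_j)^3U_j,\qquad U\asymp e^{-r^2/4},\\
U_j/U\lesssim e^{-(r_j-r)^2/4},\qquad(1+r_j)^nU_j\lesssim(1+r)^nU .
\end{gathered}
\end{equation}

\begin{lem}\label{lemgeo}
Let $i\ge1$ and $\alpha=\{i,j\}$.
\begin{enumerate}
\item[(i)] Assume $d_\alpha\le\ell$. Let $\bn=\nabla_{x_i}\rho_\alpha/|\nabla_{x_i}\rho_\alpha|$ and write $\sqrt{c_i}\,(y-q_\alpha)=t\bn+y'$ with $y'\perp\bn$. Put $\iota_j=1$ for $j\ge1$ and $\iota_0=0$. Then, for $r_i\le\ell$,
\begin{align*}
\sqrt{c_i}\,(y-y_i)&=(t-d_\alpha/2)\bn+y'+O(\eps\ell^2),\\
r_j^2&=(t+d_\alpha/2)^2+\iota_j|y'|^2+O(\eps\ell^3).
\end{align*}
\item[(ii)] In $\overline\Oe$ we have $U_iU_j\lesssim\exp(-d_\alpha^2/8-c_i|y-q_\alpha|^2/4)+O(\eps^\infty)$.
\item[(iii)] In $\R^N\setminus\Oe$ we have $r_i\ge\min\{d,\ell\}-2$. Consequently $(1+r_i)^nU_i\lesssim(\delta^3+\eps^3)e^{-r_i}$ there, for each fixed $n$.
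\end{enumerate}
\end{lem}

\begin{proof}
For $j\ge1$, (i) follows from $c_j=c_i+O(\eps\ell)$. For $j=0$ we have $s(x_i)\lesssim\eps\ell$, hence
\begin{equation}\label{taylor}
|\nabla s(x_i)|=\sqrt{c_i}+O(\eps\ell),\qquad r_0(y)=d_{i0}+\nabla s(x_i)\cdot(y-y_i)+O(\eps\ell^2)\quad\mbox{if } r_i\le\ell,
\end{equation}
and (i) follows again. Assertion (ii) is a consequence of (i) if $d_\alpha\le\ell$ and $y\in B_i$; otherwise $r_i+r_j\gtrsim\ell$. Finally, if some $y\in\partial\Oe$ has $r_i(y)\le\ell$, then $s(x_i)\lesssim\eps\ell$ and \eqref{taylor} gives $\sqrt2\ge d-r_i(y)-o(1)$. This proves (iii).
\end{proof}

\subsection*{The linear problem}
Fix a smooth function $\eta:[0,\infty[\,\to[0,1]$ with $\eta=1$ on $[0,3/2]$ and $\eta=0$ on $[2,\infty[$. For $1\le i\le k$ let $Z_i=\eta(2r_i)\nabla U_i$, a vector field supported in $\{r_i\le1\}$. For a positive function $\omega$ we put
$$
L_\omega=-\Delta-c\,(1+\ln\omega).
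$$
The following lemma is proved in the Appendix.

\begin{lem}\label{lemlin}
There are $\gamma_0,\tau_0,C>0$ with the following property. Let $\eps$ be small and $X$ admissible. Let $\omega,W\in C(\overline\Oe)$ be positive, with $\|\omega-U\|_\infty\le\tau_0$ and $W(y)\le e^{\gamma_0|y-y^*|}W(y^*)$ for all $y,y^*\in\overline\Oe$. For each $g\in L^\infty(\Oe)$ there are unique $\phi\in W^{2,p}(\Oe)\cap H^1_0(\Oe)$ and $a_1,\dots,a_k\in\R^N$ such that
\begin{equation}\label{lin}
L_\omega\phi=g+\sum_{i=1}^ka_i\cdot Z_i,\qquad\int_{\Oe}\phi Z_i=0\quad(1\le i\le k).
\end{equation}
They satisfy
$$
\sup\frac{|\phi|}W+\sum_{i=1}^k\frac{|a_i|}{W(y_i)}\le C\|g\|_*,\qquad\mbox{where }\ \|g\|_*=\sup\frac{|g|}{(1+|\ln\omega|)W}.
$$
\end{lem}

\subsection*{A modified problem}
The first order term in \eqref{eqv} is singular at $v=0$, so we truncate it. Set $H(y,v,\xi)=0$ for $v\le0$ and, for $v>0$,
$$
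H(y,v,\xi)=\theta\,\big[-2\eps(1+\ln v)\,b\cdot\xi+\eps^2v\,Q(\ln v)\big],\qquad\theta=\eta\big(\eps^3|\ln v|+\eps^3|\xi|/v\big).
$$
Then $H$ is continuous in $(v,\xi)$ and $|H|\lesssim\eps^{-5}v^+$. We consider
\begin{equation}\label{mod}
-\Delta v=cf(v)+H(y,v,\nabla v)+\sum_{i=1}^ka_i\cdot Z_i\ \mbox{ in }\Oe,\qquad v=1\ \mbox{ on }\partial\Oe .
\end{equation}

\begin{lem}\label{lemtrunc}
If $v\in W^{2,p}(\Oe)$ solves \eqref{mod} and $\|v-U\|_{C^1}\le1/2$, then $v>0$ in $\overline\Oe$ and $\theta\equiv1$ along $v$.
\end{lem}

\begin{proof}
We have $v>-1$ and $|\nabla v|\lesssim1$. On the support of $Z_i$ we have $U_i>2$, so the last term of \eqref{mod} vanishes in $\{v<1\}$. In $\{v<0\}$ the function $v$ is superharmonic, hence this set is empty. In $\{v<1\}$ we have $\Delta v\le C_\eps v(1+|\ln v|)$. Since $\int_0^1t^{-1}(1+|\ln t|)^{-1/2}dt=\infty$, the strong maximum principle of V\'azquez \cite{Va} gives $v>0$.

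In $\{v<1\}$ the function $z=\ln v$ satisfies
$$
-\Delta z\ge(1-\theta)|\nabla z|^2+\theta|\nabla z-\eps zb|^2-C(1+|z|+|\nabla z|).
$$
Fix a unit vector $\bn$, let $a=1+\max_{\overline\Omega}|b|$ and $z_t=-t\,e^{a\eps y\cdot\bn}$. Let $t\ge0$ be the least number such that $z\ge z_t$. If $t>0$, then $z=z_t<0$ at some interior point. At that point $\nabla z=a\eps z\bn$, so both squares above are at least $\eps^2z^2$. Near that point we thus have
$$
-\Delta(z-z_t)\ge\tfrac12\eps^2z^2-C(1+|z|),\qquad|z|\asymp t .
$$
As $z-z_t$ has a minimum there, this forces $t\lesssim\eps^{-2}$. Hence $|z|\lesssim\eps^{-2}$ in $\Oe$.

If $v(y)\ge\eps$, then $|\nabla z(y)|\lesssim\eps^{-1}$. If $v(y)<\eps$, the ball $B(y,\eps^{5/2})$ lies in $\Oe\cap\{v<1\}$, and $|\Delta v|\lesssim\eps^{-5}v$ in it. The Harnack inequality and the interior gradient estimate in this ball give $|\nabla v(y)|\lesssim\eps^{-5/2}v(y)$. Therefore $|z|+|\nabla z|\le\eps^{-3}$ everywhere, and $\theta\equiv1$.
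\end{proof}

\subsection*{The nonlinear problem}
For the rest of this section we take
$$
W=\eps^2+\eps e^{-\gamma r}+\sum_\alpha e^{-d_\alpha^2/16-\gamma|y-q_\alpha|},\qquad\omega=U+W,\qquad\Lambda=\min\{1+r^2,\ell\}.
$$
Here $\gamma>0$ is fixed and so small that $W$ satisfies the hypothesis of Lemma \ref{lemlin}. The quantities $W$, $\omega$, $\Lambda$ depend continuously on $X$. Since $r\le r_i\lesssim d_\alpha+|y-q_\alpha|$ for $1\le i\in\alpha$, we have $\sup\Lambda W=o(1)$. Also $1+|\ln\omega|\lesssim\Lambda$, and $\sqrt{U_iU_j}\lesssim W$ for $i\ne j$ by Lemma \ref{lemgeo}(ii).

The function $v=U+\phi$ satisfies the equation in \eqref{mod} if and only if
$$
L_\omega\phi=S+R(y,\phi,\nabla\phi)+\sum_ia_i\cdot Z_i,
$$
where
\begin{align*}
S&=\sum_{j=0}^kS_j+cE-2\eps(1+\ln U)\,b\cdot\nabla U,\qquad E=\sum_{j=0}^kU_j\ln\frac U{U_j},\\
R(y,\phi,\xi)&=c\big[f(U+\phi)-f(U)-(1+\ln\omega)\phi\big]\\
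&\qquad+H(y,U+\phi,\nabla U+\xi)+2\eps(1+\ln U)\,b\cdot\nabla U .
\end{align*}

\begin{lem}\label{lemnon}
\begin{enumerate}
\item[(i)] $|S|\lesssim W$.
\item[(ii)] Fix $A\ge1$. If $|\phi|+|\xi|/\Lambda\le AW$, then
$$
|R(y,\phi,\xi)|\le C_A\big(W^2/\omega+\eps^2(1+r)^8U\big)=o(1)\,(1+|\ln\omega|)W .
$$
\item[(iii)] For $i\ge1$, $\displaystyle\int_{B_i}(1+r_i)\big(U_iU_i'+(U_i/U)^{1/2}W^2\big)\lesssim\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\ln(1+t)\le\sqrt t$, we have $0\le E\lesssim\sum_{i\ne j}\sqrt{U_iU_j}\lesssim W$. By \eqref{basic} the other terms are $O(\eps(1+r)^3U)=O(\eps e^{-\gamma r})$.

(ii) Put $v=U+\phi$, and let the constants depend on $A$. Suppose first that $U\ge2AW$. Then $v\asymp\omega\asymp U\ge\eps^2$, so $|\ln v|\lesssim1+r^2\lesssim\ell$ and $\theta=1$. By Taylor's formula the bracket in $R$ is $O(W^2/U)$. The sum of the other two terms is bounded by a constant times
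$$
\eps|\ln(v/U)||\nabla U|+\eps(1+r^2)|\xi|+\eps^2(1+r)^4U\lesssim\eps(1+r)^4W+\eps^2(1+r)^4U,
$$
and $\eps(1+r)^4W\le W^2/U+\eps^2(1+r)^8U$.

Suppose now that $U<2AW$. Then $\omega\asymp W$ and it suffices to show that $|R|\lesssim W$. The bracket is homogeneous of degree one in $(U,\phi,W)$, hence it is $O(W)$. Distinguishing $r\le\ell$ and $r>\ell$ we see that $(1+r)^3U\lesssim\ell^3W$, so the last term of $R$ is $O(\eps\ell^3W)$. If $v\le\eps^7$, then $|H|\lesssim\eps^2\le W$. If $v>\eps^7$, then $|\ln v|\lesssim\ell$ and $|H|\lesssim\eps\ell^4W$. This proves the inequality in (ii).

For the last assertion of (ii), note that $\eps^2(1+r)^8U\lesssim\eps W$. Moreover $W/\omega\le\sqrt W$ if $\omega\ge\sqrt W$, while $W/\omega\le1\le2|\ln\omega|/|\ln W|$ if $\omega<\sqrt W$.

(iii) By Lemma \ref{lemgeo}(ii), the first term contributes $O(\sum_\alpha d_\alpha e^{-d_\alpha^2/8})+O(\eps^\infty)=O(\cE)$. For the second we treat the terms of $W$ one at a time, using \eqref{basic}. The constant term contributes $O(\eps^4\ell^{N+1})$. Since $(U_i/U)^{1/2}e^{-2\gamma r}\lesssim e^{-2\gamma r_i}$, the next one contributes $O(\eps^2)$. Since $(1+r_i)(U_i/U)^{1/2}\lesssim1+r\lesssim d_\alpha+|y-q_\alpha|$, the term of index $\alpha$ contributes $O(d_\alpha e^{-d_\alpha^2/8})$.
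\end{proof}

We can now define the reduced map. For $\psi\in C^1(\overline\Oe)$, let $R_\psi$ be $R$ evaluated at the pair
$$
(\psi,\nabla\psi)\Big/\max\Big\{1,\frac{|\psi|+|\nabla\psi|/\Lambda}{AW}\Big\},
$$
which satisfies the hypothesis of Lemma \ref{lemnon}(ii). The function $\phi_0=-\eta(r_0)\sum_{i\ge1}U_i$ equals $1-U$ on $\partial\Oe$ and vanishes on the supports of the $Z_i$. Moreover $|\phi_0|+|\nabla\phi_0|+|L_\omega\phi_0|\lesssim\sum_{i\ge1}\sqrt{U_0U_i}\lesssim W$. Lemma \ref{lemlin}, applied to $\phi-\phi_0$, gives unique $\phi=\Phi(X,\psi)$ and $a=(a_1,\dots,a_k)$ with
\begin{equation}\label{defPhi}
L_\omega\phi=S+R_\psi+\sum_ia_i\cdot Z_i,\qquad\phi=1-U\mbox{ on }\partial\Oe,\qquad\int_{\Oe}\phi Z_i=0 .
\end{equation}
It also gives $|\phi|\lesssim(1+\|R_\psi\|_*)W$ and $|\Delta(\phi-\phi_0)|\lesssim(1+\|R_\psi\|_*)\Lambda W$. The functions $W$ and $\Lambda$ vary by bounded factors on unit balls, so local $W^{2,p}$ estimates up to the boundary yield
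$$
|\phi|+|\nabla\phi|/\Lambda\le C_1(1+\|R_\psi\|_*)W,
$$
with $C_1\ge1$ independent of $A$. We fix $A=2C_1$. By Lemma \ref{lemnon}(ii), for small $\eps$ and every $\psi$,
\begin{equation}\label{bound}
|\phi|+|\nabla\phi|/\Lambda\le AW,\qquad\mbox{and so}\qquad\|\phi\|_{C^1}=o(1).
\end{equation}
The map $\Phi$ is continuous, and it is compact when $X$ stays in a compact set. By \eqref{bound}, if $\phi=\Phi(X,\phi)$, then $R_\phi=R(y,\phi,\nabla\phi)$ and $v=U+\phi$ solves \eqref{mod}.

Finally we define $F=(F_1,\dots,F_k)\in\R^{kN}$ by
\begin{equation}\label{defF}
F_i(X,\psi)=-\sum_{j=1}^k\int_{\Oe}(a_j\cdot Z_j)\nabla U_i=\int_{\Oe}(S+R_\psi-L_\omega\phi)\nabla U_i .
\end{equation}
The matrix $\int Z_j\otimes\nabla U_i$ is $o(1)$ for $j\ne i$, and is a multiple of the identity of size $\asymp1$ for $j=i$. Hence
\begin{equation}\label{Fa}
|F|\asymp|a| .
\end{equation}

\begin{prop}\label{propF}
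There are positive constants $\kappa_0$, $\beta$, $\beta'$, depending only on $N$, such that $F=F^0+O(\cE)$ uniformly in $\psi$, where
$$
F^0_i(X)=-\eps\kappa(x_i)\nabla\Psi(x_i)+\sum_\alpha T_\alpha\nabla_{x_i}\rho_\alpha,\qquad T_\alpha=\beta_\alpha\,d_\alpha^2\,e^{-d_\alpha^2/8},
$$
and $\kappa=\kappa_0c^{(2-N)/2}$, $\ \beta_{ij}=\beta\big(\frac{c_i+c_j}2\big)^{(3-N)/2}$, $\ \beta_{i0}=\beta'c_i^{(2-N)/2}$.
\end{prop}

\begin{proof}
Fix $i\ge1$. In each of the integrals below the region $\{r_i>\ell\}$ contributes $O(\eps^\infty)$, so we work in $B_i$. Recall that $\nabla U_i=-\frac12c_i(y-y_i)U_i$.

\step{Step 1: The terms $R_\psi$ and $L_\omega\phi$ in \eqref{defF} contribute $O(\cE)$.}
For $R_\psi$ this follows from Lemma \ref{lemnon}(ii) and (iii). For $L_\omega\phi$ we integrate by parts twice. The boundary terms are $O(\delta^3+\eps^3)$ by Lemma \ref{lemgeo}(iii). Since $-\Delta\nabla U_i=c_i(1+\ln U_i)\nabla U_i$, we have
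$$
L_\omega\nabla U_i=\big[(c_i-c)(1+\ln U_i)-c\ln(U/U_i)-c\ln(1+W/U)\big]\nabla U_i .
$$
We multiply by $|\phi|\lesssim W$. The three resulting terms are bounded by constants times
\begin{align*}
\eps(1+r_i)^4U_iW&\le\eps^2(1+r_i)^8U_iU+W^2U_i/U,\\
r_iWU_i\ln(U/U_i)&\lesssim r_iW(U_i/U)^{1/4}\sqrt{U_iU_i'}\le r_i\big((U_i/U)^{1/2}W^2+U_iU_i'\big),
\end{align*}
and $r_iW^2U_i/U$. In the second line we used $t\ln(1/t)\lesssim t^{3/4}(1-t)^{1/2}$ for $t=U_i/U\in\,]0,1]$. By Lemma \ref{lemnon}(iii), all these integrals are $O(\cE)$.

\step{Step 2: The action of the coefficients.}
In $B_i$ we have
$$
S=(c-c_i)f(U_i)-2\eps(1+\ln U_i)\,b\cdot\nabla U_i+cE+O(\eps\ell^3U_i')+O(\eps^\infty).
$$
The last two terms contribute $O(\cE)$ by Lemma \ref{lemnon}(iii). In the first two we replace $c-c_i$ by $\eps\nabla c(x_i)\cdot(y-y_i)$, $b$ by $b(x_i)$, and the domain of integration by $\R^N$. By Lemma \ref{lemgeo}(iii) the error is $O(\eps^2+\delta^3)$. With respect to the Gaussian weight $U_i^2$, the mean of $r_i^2$ is $N$ and that of $r_i^4$ is $N(N+2)$. Hence
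\begin{gather*}
\int\big(\nabla c(x_i)\cdot(y-y_i)\big)f(U_i)\nabla U_i=-\nabla c(x_i)\int\Big(\frac{\ln U_i}2-\frac14\Big)U_i^2=-\frac{N-2}8\,\nabla c(x_i)\int U_i^2,\\
-2\int(1+\ln U_i)\big(b(x_i)\cdot\nabla U_i\big)\nabla U_i=-\frac{N+2}8\,c_i\,b(x_i)\int U_i^2 .
\end{gather*}
The sum of these two vectors is $-\kappa(x_i)\nabla\Psi(x_i)$, with $\kappa(x_i)=\frac18c_i\int U_i^2=\kappa_0c_i^{(2-N)/2}$.

\step{Step 3: The interactions.}
It remains to compute $\int cE\nabla U_i$. We have $0\le U_i\ln(U/U_i)\le U_i'$ and, for $j\ne i$,
$$
0\le U_j\ln\frac U{U_j}-U_j\ln^+\frac{U_i}{U_j}=U_j\ln\frac U{\max\{U_i,U_j\}}\le U_j\ln\Big(1+\frac{U_i'}{U_j}\Big)\le U_i' .
$$
By Lemma \ref{lemnon}(iii) it follows that
$$
\int cE\nabla U_i=\sum_{j\ne i}I_j+O(\cE),\qquad I_j=-\frac{c_i}2\int_{B_i}c\,(y-y_i)\,U_iU_j\ln^+\frac{U_i}{U_j}.
$$
Let $\alpha=\{i,j\}$. If $d_\alpha>\ell$, then $T_\alpha=O(\eps^\infty)$, and $I_j=O(\eps^\infty)$ because $U_j\ln^+(U_i/U_j)\le\sqrt{U_iU_j}$. If $d_\alpha\le\ell$, Lemma \ref{lemgeo}(i) gives in $B_i$
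\begin{gather*}
U_iU_j=e^{-d_\alpha^2/8}G_j(t,y')\big(1+O(\eps\ell^3)\big),\qquad G_j=C_j\,e^{-t^2/2-(1+\iota_j)|y'|^2/4},\\
\ln^+\frac{U_i}{U_j}=\frac{d_\alpha}2t^++O(1+|y'|^2),\qquad-\sqrt{c_i}\,(y-y_i)=\frac{d_\alpha}2\bn+O(1+|t|+|y'|),
\end{gather*}
with $C_j=e^N$ for $j\ge1$ and $C_0=e^{(N+1)/2}$. Therefore
$$
I_j=\frac18c_i^{(3-N)/2}d_\alpha^2e^{-d_\alpha^2/8}\,\bn\int_{B_i}t^+G_j\,dt\,dy'+O\big(d_\alpha e^{-d_\alpha^2/8}\big).
$$
We claim that $B_i$ can be replaced here by $\R^N$, with an error $O(\cE)$ in $I_j$. If $d_\alpha>d+1$, this holds because $d_\alpha^2e^{-d_\alpha^2/8}\lesssim d\delta^2$. If $d_\alpha\le d+1$, then $B_i$ contains $\{t^2+|y'|^2\le d^2/16\}$ by Lemma \ref{lemgeo}(i) and (iii), so the integral changes by $O(1/d)$. Thus $I_j=T_\alpha\nabla_{x_i}\rho_\alpha+O(\cE)$, with $\beta=\frac18\int t^+G_1$ and $\beta'=\frac18\int t^+G_0$. For $j=0$ we have used the first formula in \eqref{taylor}.
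\end{proof}

\begin{prop}\label{propdeg}
For each small $\eps$, let ${\mathcal O}\subset\R^{kN}$ be a bounded open set and $\xi\mapsto X(\xi)$ a continuous map from $\overline{\mathcal O}$ into the admissible configurations. Assume that
$$
\min_{\partial{\mathcal O}}\frac{|F^0\circ X|}{\cE\circ X}\to\infty\ \mbox{ as }\eps\to0,\qquad\deg(F^0\circ X,{\mathcal O},0)\ne0 .
$$
Then, for all small $\eps$, \eqref{eqv} has a positive solution $v$ with $\|v-U\|_\infty=o(1)$ for some admissible $X$.
\end{prop}

\begin{proof}
On ${\mathcal O}\times\{\|\psi\|_{C^1}<1\}$ consider, for $t\in[0,1]$, the map
$$
(\xi,\psi)\mapsto\Big((1-t)F^0(X(\xi))+tF(X(\xi),\psi),\ \psi-t\,\Phi(X(\xi),\psi)\Big).
$$
It is a compact perturbation of the identity. By Proposition \ref{propF} and \eqref{bound} it has no zero on the boundary. Its Leray--Schauder degree equals $\deg(F^0\circ X,{\mathcal O},0)$ at $t=0$, so it has a zero for $t=1$. At this zero $a=0$ by \eqref{Fa}, and $v=U+\psi$ solves \eqref{eqv} by Lemma \ref{lemtrunc}.
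\end{proof}

\section{Proofs of the results}\label{secres}

We begin with the geometric fact behind condition (i): a tight cluster of mutually repelling points is never in equilibrium. We put $\rho=\min_\alpha\rho_\alpha$. The $\rho_\alpha$ are $C^2$ functions on $\cF_k$ with bounded gradients.

\begin{lem}\label{lemclus}
Let $X_n\in\cF_k$ satisfy $\rho(X_n)\to0$, and let $t^n_\alpha\ge0$ with $\sum_\alpha t^n_\alpha=1$. Assume that $t_\alpha^n\to0$ along every subsequence on which $\rho_\alpha/\rho\to\infty$. Then
$$
\liminf_{n\to\infty}\Big|\sum_\alpha t^n_\alpha\nabla\rho_\alpha(X_n)\Big|>0 .
$$
\end{lem}

\begin{proof}
We may assume that each ratio $\rho_\alpha/\rho$ has a limit in $[1,\infty]$. Let ${\mathcal A}$ be the set of $\alpha$ with a finite limit. The relation ``$i=j$ or $\{i,j\}\in{\mathcal A}$'' is an equivalence relation on $\{1,\dots,k\}$. In each class choose an index $i$. If $\{i,0\}\in{\mathcal A}$, let $x^*$ be a point of $\partial\Omega$ nearest to $x_i$; otherwise let $x^*=x_i$. For $j$ in this class put $Y_j=(x_j-x^*)/\rho$. The vector $Y=(Y_1,\dots,Y_k)$ is bounded.

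If $\alpha\in{\mathcal A}$ does not contain $0$, then $Y\cdot\nabla\rho_\alpha=\rho_\alpha/\rho\ge1$. If $\alpha=\{j,0\}\in{\mathcal A}$, then the point $x^*$ of the class of $j$ lies on $\partial\Omega$. So $\nabla s(x_j)\cdot(x_j-x^*)=s(x_j)+O(\rho^2)$ and $Y\cdot\nabla\rho_\alpha\ge1-o(1)$. Hence $Y\cdot\sum_\alpha t^n_\alpha\nabla\rho_\alpha\ge1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmany} in cases {\rm(i)}, {\rm(ii)} and {\rm(iii)}]\leavevmode

\step{Step 1: It suffices to solve \eqref{eqv} with $v>0$ and $\|v-U\|_\infty=o(1)$ for some admissible $X$.}
By Lemma \ref{lemgeo}(ii), $U_iU_j=o(1)$ for $i\ne j$, and we have $U_0\le1$. Hence the corresponding solution $u$ of $(P_\lambda)$ satisfies
$$
\mu u^+=\ln^+v=\sum_{i=1}^k(N/2-r_i^2/4)^++o(1),
$$
which gives a family with $k$ peaks. The function $u$ is negative at the points where $r$ is large, so it changes sign. For large $\lambda$, exactly $k$ components of $\{\mu u>1/4\}$ meet $\{\mu u>1/2\}$. So different values of $k$ give different solutions.

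\step{Step 2: Case {\rm(i)}.}
The function $\Theta=\sum_\alpha1/\rho_\alpha$ is proper on $\cF_k$. Let
$$
{\mathcal M}=\big\{X\in\cF_k\mid\Theta(X)\le(C_0\,\eps\,\ell^{1/4})^{-1}\big\},
$$
with $C_0$ fixed so that $d>\ell^{1/4}$ on ${\mathcal M}$. We have $-\nabla\Theta=\sum_\alpha\rho_\alpha^{-2}\nabla\rho_\alpha$. By Lemma \ref{lemclus}, $\Theta$ has no critical point where it is large. Therefore, for small $\eps$, ${\mathcal M}$ is a compact manifold with boundary and a deformation retract of $\cF_k$. By the Poincar\'e--Hopf theorem,
$$
\deg(\nabla\Theta,\operatorname{int}{\mathcal M},0)=\chi({\mathcal M})=\chi(\cF_k).
$$
By \cite{FN}, the projection $\cF_{j+1}\to\cF_j$ is a fibre bundle whose fibre is $\Omega$ minus $j$ points. Removing a point subtracts $(-1)^N$ from the Euler characteristic, so
\begin{equation}\label{euler}
\chi(\cF_k)=\prod_{j=0}^{k-1}\big(\chi(\Omega)-(-1)^Nj\big).
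\end{equation}
Under (i) no factor vanishes.

On $\partial{\mathcal M}$ we have $d\asymp\ell^{1/4}$. Thus $T=\sum_\alpha T_\alpha$ satisfies $T\asymp d^2\delta^2$ and $\eps+\cE=o(T)$. In particular $F^0/T=\sum_\alpha(T_\alpha/T)\nabla\rho_\alpha+o(1)$. Since $d_\alpha\asymp\rho_\alpha/\eps$, the weights $T_\alpha/T$ satisfy the hypothesis of Lemma \ref{lemclus}. So do their convex combinations with the weights $\rho_\alpha^{-2}/\sum_{\alpha'}\rho_{\alpha'}^{-2}$. We obtain $c_*>0$ such that, for small $\eps$,
\begin{equation}\label{homot}
\Big|(1-t)\frac{F^0}T-t\,\frac{\nabla\Theta}{\sum_\alpha\rho_\alpha^{-2}}\Big|\ge c_*\qquad\mbox{on }\partial{\mathcal M},\quad0\le t\le1 .
\end{equation}
Hence $|F^0|/\cE\to\infty$ on $\partial{\mathcal M}$, and the degree of $F^0$ in $\operatorname{int}{\mathcal M}$ is $(-1)^{kN}\chi(\cF_k)\ne0$. Proposition \ref{propdeg} applies.

\step{Step 3: Case {\rm(ii)}.}
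Let $x_0$ be the critical point, $c_0=c(x_0)$ and $M=D^2\Psi(x_0)$. Let $e_1,\dots,e_N$ be an orthonormal basis of eigenvectors of $M$, with eigenvalues $\sigma_1>\sigma_2\ge\dots\ge\sigma_N$. We know that $\sigma_1>0$ and $\sigma_j\ne0$. Define $d_*\sim4\sqrt\ell$ and $D$ by
$$
\beta c_0^{(3-N)/2}d_*^2e^{-d_*^2/8}=\eps^2\kappa(x_0)D,\qquad D=d_*/\sqrt{c_0}.
$$
To $\xi=(p_1,w_1,\dots,w_{k-1})\in\R^N\times(\R^N\setminus\{0\})^{k-1}$ we associate the configuration
$$
x_1=x_0+\eps Dp_1,\qquad x_{i+1}=x_i+\eps D\Big(1-\frac{4\ln|w_i|}{d_*^2}\Big)\frac{w_i}{|w_i|}.
$$
We let $\xi$ vary in a compact set on which all the $w_i/|w_i|$ are close to $e_1$. Put $p_{i+1}=p_i+w_i/|w_i|$. Then $x_i=x_0+\eps D(p_i+o(1))$ and
$$
d_{i,i+1}=d_*-\frac{4\ln|w_i|}{d_*}+O(\eps\ell),\qquad T_{i,i+1}=\eps^2\kappa(x_0)D\big(|w_i|+o(1)\big).
$$
All the other $d_\alpha$ are at least $\frac32d_*$, and the corresponding $T_\alpha$ are $o(\eps^2)$. So $X$ is admissible and $\cE\lesssim\eps^2=o(\eps^2D)$. With $w_0=w_k=0$ we have, uniformly in $\xi$,
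$$
\frac{F_i^0}{\eps^2\kappa(x_0)D}\to G_i(\xi):=-Mp_i+w_{i-1}-w_i,\qquad1\le i\le k .
$$
Let $\pi_i=i(k-i)/2$. The map $G$ vanishes at the point $\xi^*$ given by
$$
p_i=\Big(i-\frac{k+1}2\Big)e_1,\qquad w_i=\sigma_1\pi_ie_1 .
$$

We show that this zero is non-degenerate. Let $(\dot p_1,\dot w_1,\dots,\dot w_{k-1})$ be in the kernel of $G'(\xi^*)$. Then $\dot p_{i+1}-\dot p_i$ is the component of $\dot w_i/(\sigma_1\pi_i)$ orthogonal to $e_1$. In particular $\dot p_i\cdot e_1$ does not depend on $i$. Summing the equations gives $\dot p_i\cdot e_1=0$, and then $\dot w_i\cdot e_1=0$ for all $i$. For $j\ge2$, the function $P(i)=\dot p_i\cdot e_j$ on $\{1,\dots,k\}$ satisfies $\sigma_jP=\sigma_1{\mathcal J}P$, where
$$
({\mathcal J}P)(i)=\pi_{i-1}\big(P(i)-P(i-1)\big)-\pi_i\big(P(i+1)-P(i)\big).
$$
As $\pi_0=\pi_k=0$, we may identify functions on $\{1,\dots,k\}$ with polynomials in $i$ of degree less than $k$. The operator ${\mathcal J}$ maps $i^m$ to $\frac12m(m+1)i^m$ plus terms of lower degree. Its eigenvalues are therefore $0,1,3,\dots,k(k-1)/2$. Since $0\ne\sigma_j/\sigma_1<1$, we get $P=0$, and the kernel is trivial.

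Thus $G$ has degree $\pm1$ in a small ball ${\mathcal O}$ around $\xi^*$ and does not vanish on $\partial{\mathcal O}$. Proposition \ref{propdeg} applies.

\step{Step 4: Case {\rm(iii)}.}
Let $x_0\in\partial\Omega$ be the critical point, and define $d_*\to\infty$ by $d_*^2e^{-d_*^2/8}=\eps$. The parameters are now $\xi=(\bar x,t,w_1,\dots,w_{k-1})$. Here $\bar x\in\partial\Omega$ is close to $x_0$ and is read in a $C^2$ chart, $t>0$, and the $w_i/|w_i|$ are close to $-\nu(x_0)$. We set
\begin{align*}
x_1&=\bar x-\frac\eps{\sqrt{c(\bar x)}}\Big(d_*-\sqrt2-\frac{4\ln t}{d_*}\Big)\nu(\bar x),\\
x_{i+1}&=x_i+\frac\eps{\sqrt{c(\bar x)}}\Big(d_*-\frac{4\ln|w_i|}{d_*}\Big)\frac{w_i}{|w_i|}.
\end{align*}
On compact sets of parameters, $d_{10}=d_*-4d_*^{-1}\ln t+O(\eps\ell)$ and $d_{i,i+1}=d_*-4d_*^{-1}\ln|w_i|+O(\eps\ell)$, while the other $d_\alpha$ are at least $\frac32d_*$. So $X$ is admissible and $\cE=o(\eps)$. Put $\tilde\beta=\beta c^{(3-N)/2}$, $g=\kappa\nabla\Psi/\tilde\beta$, $w_0=-(\beta'/\beta)\,t\,\nu(\bar x)$ and $w_k=0$. Then, uniformly in $\xi$,
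$$
\eps^{-1}F_i^0\to G_i(\xi):=\tilde\beta(\bar x)\big(w_{i-1}-w_i-g(\bar x)\big),\qquad1\le i\le k .
$$
The map $G$ is of class $C^1$. By an invertible linear combination of the equations, $G=0$ is equivalent to
$$
w_i=(k-i)\,g(\bar x),\qquad0\le i\le k-1 .
$$
For $i\ge1$ these equations give $w_i$. The tangential part of the equation $i=0$ says that $\bar x$ is a critical point of $\Psi|_{\partial\Omega}$, and its normal part gives $t=-k(\beta/\beta')\,g(\bar x)\cdot\nu(\bar x)$. By (iii), $g(x_0)$ is a positive multiple of $-\nu(x_0)$, so there is a zero of $G$ with $\bar x=x_0$ in our range of parameters. The system is triangular and $x_0$ is a non-degenerate critical point, so this zero is non-degenerate. We conclude as in Step 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgen}]
The set of $\mu$ for which (ii) or (iii) holds is open in $C^2(\overline\Omega)$, since non-degenerate critical points persist under $C^2$ perturbations. To see that it is dense, let $x_0$ be a minimum point of $\Psi$ on $\overline\Omega$. Replacing $\mu$ by $\mu e^{t\psi/(N+2)}$ changes $\Psi$ into $\Psi+t\psi$. If $x_0\in\Omega$, let $e_1$ be a unit eigenvector for the largest eigenvalue of $D^2\Psi(x_0)\ge0$, and take $\psi=|x-x_0|^2+((x-x_0)\cdot e_1)^2$. Then (ii) holds for every $t>0$. If $x_0\in\partial\Omega$, then $\partial_\nu\Psi(x_0)\le0$ and we take $\psi=|x-x_0|^2+s(x)$. Then (iii) holds for every $t>0$.
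\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtwo}]
Let $K$ be given by Lemma \ref{lemK}.

\step{Step 1: For small $\lambda>0$, any two solutions are ordered.}
Otherwise there are $\lambda_n\to0$ and solutions $u_{1,n}$, $u_{2,n}$ of $(P_{\lambda_n})$ whose difference changes sign. Exchanging them if necessary, we may assume that $w_n=(u_{1,n}-u_{2,n})/\|u_{1,n}-u_{2,n}\|_\infty$ has maximum $1$. By \eqref{diff},
$$
-\Delta w_n-b_n\cdot\nabla w_n=\lambda_ncw_n,\qquad b_n=\mu\nabla(u_{1,n}+u_{2,n}),
$$
and $b_n$ is locally bounded by Lemma \ref{lemosc}. So $w_n$ is bounded in $W^{2,p}_{loc}(\Omega)$. Along a subsequence, $w_n\to w$ in $C^1_{loc}(\Omega)$, $b_n\to b_\infty$ weakly-$*$ in $L^\infty_{loc}(\Omega)$, and $-\Delta w-b_\infty\cdot\nabla w=0$.

By \eqref{K3}, $\max_Kw\ge1/2$. By \eqref{K1} and Lemma \ref{lemosc}, $\max u_{2,n}-u_{2,n}$ is locally bounded. Passing to the limit in \eqref{K2} we get $w\le\max_Kw$ in $\Omega$. By the strong maximum principle $w$ is a positive constant. Hence $u_{1,n}>u_{2,n}$ on $K$ for large $n$. Now \eqref{K3}, applied to $u_{2,n}-u_{1,n}$, gives $u_{2,n}\le u_{1,n}$ in $\Omega$, a contradiction.

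\step{Step 2: There are never three ordered solutions.}
Suppose that $u_1\lneqq u_2\lneqq u_3$ solve $(P_\lambda)$. Then $u_1\ll u_2\ll u_3$ by Lemma \ref{lemcomp}(ii). So the least $t$ for which $w=(1-t)u_1+tu_3\ge u_2$ lies in $]0,1[$. By \eqref{concave}, $w$ is an upper solution and is not a solution. Hence $w\gg u_2$, which contradicts the minimality of $t$.

\step{Step 3: Conclusion.}
By Steps 1 and 2 there are at most two solutions for small $\lambda$. Assertion (i) then follows from Theorem \ref{thmDJ} and Lemma \ref{lempos}. For (ii), suppose that $u_n$ solves $(P_{\lambda_n})$ with $\lambda_n\to0^+$. If $\max u_n\ge M_1$ for some $n$ with $\lambda_n\le1$, then $u_n\ge0$ by Lemma \ref{lempos}. So $u_n$ is an upper solution of $(P_0)$, which has a solution by Theorem \ref{thmknown}(iii). Otherwise $(u_n)$ is bounded in $W^{2,p}(\Omega)$ by Theorem \ref{thmknown}(i) and (ii), and a subsequence converges in $C^1(\overline\Omega)$ to a solution of $(P_0)$.
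\end{proof}

\section{The case of constant $\mu$}\label{secconst}

If $\mu$ is constant, then $b=0$ and \eqref{eqv} is the Euler--Lagrange equation of
$$
I(v)=\int_{\Oe}\Big(\frac12|\nabla v|^2-c\Big(\frac{v^2\ln v}2-\frac{v^2}4\Big)-\frac{\eps^2}2\mu hv^2\Big).
$$
The vanishing of \eqref{euler} is then no obstacle, because the degree can be replaced by a maximization, as in \cite{KW}.

\begin{proof}[Proof of Theorem \ref{thmmany} in case {\rm(iv)}]\leavevmode

\step{Step 1: The reduction is unique and of class $C^1$.}
For admissible $X$, Schauder's theorem gives a fixed point $\phi$ of $\Phi(X,\cdot)$. By Lemma \ref{lemtrunc}, $v_X=U+\phi$ is positive on $\overline\Oe$ and solves
\begin{equation}\label{var}
-\Delta v=cf(v)+\eps^2\mu hv+\sum_ia_i\cdot Z_i,\qquad v=1\mbox{ on }\partial\Oe,\qquad\int_{\Oe}(v-U)Z_i=0 .
\end{equation}
Let $v_1$, $v_2$ be two positive solutions of \eqref{var} with $\|v_j-U\|_\infty<\tau_0$. Then $f(v_1)-f(v_2)=(1+\ln\tilde\omega)(v_1-v_2)$, with $\tilde\omega$ continuous and between $v_1$ and $v_2$. So $v_1-v_2$ solves \eqref{lin} with $\omega=\tilde\omega$ and $g=\eps^2\mu h(v_1-v_2)$. Lemma \ref{lemlin} with $W\equiv1$ gives $v_1=v_2$. The same argument with $\omega=v_X$ shows that the linearization of \eqref{var} is injective. It is Fredholm of index zero, hence invertible. By the implicit function theorem, $X\mapsto v_X\in W^{2,p}(\Oe)$ is of class $C^1$ on $\{d>\ell^{1/4}\}$.

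\step{Step 2: The reduced energy has an interior maximum.}
Let $\tilde I(X)=I(v_X)$, and let $\partial$ denote the derivative with respect to one coordinate of $y_i$. By \eqref{var},
$$
\partial\tilde I=\sum_j\int(a_j\cdot Z_j)\,\partial v_X,\qquad\int Z_j\,\partial v_X=\int Z_j\,\partial U-\int\phi\,\partial Z_j .
$$
We have $\nabla_{y_i}U=-\nabla U_i+O(\eps)$ and $\|\phi\|_\infty=o(1)$. So \eqref{defF} and \eqref{Fa} give
$$
\eps\nabla\tilde I(X)=F(X,\phi)+o\big(|F(X,\phi)|\big).
$$
Let ${\mathcal M}$, $\Theta$ and $T$ be as in Step 2 of the proof in Section \ref{secres}; the proof of \eqref{homot} did not use (i). On $\partial{\mathcal M}$ we have $\eps\nabla\tilde I=F^0+o(T)$ by Proposition \ref{propF}. By \eqref{homot}, $\nabla\tilde I$ is nowhere on $\partial{\mathcal M}$ a non-negative multiple of the outer normal $\nabla\Theta$. So $\tilde I$ attains its maximum over ${\mathcal M}$ at an interior point. There $F=0$, hence $a=0$, and $v_X$ solves \eqref{eqv}. We conclude by Step 1 of that proof.
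\end{proof}

\section{Open problems}\label{secopen}

{\bf Open problem 1.} Does the number of solutions tend to infinity under $(B)$ alone? Remark \ref{rempar} suggests that, in an even dimensional ball, a proof would have to use solutions concentrating on curves or hypersurfaces.
\smallbreak

{\bf Open problem 2.} Our proof gives no rate. Is the number of solutions at least of the order $\lambda^{N/2}$ of the number of eigenvalues below $\lambda$?
\smallbreak

{\bf Open problem 3.} Does Theorem \ref{thmmany}(i) remain true when $c$ and $\mu$ are only measurable and bounded between positive constants?

\section{Appendix: Proof of Lemma \ref{lemlin}}

For $(\phi,a)\in(W^{2,p}\cap H^1_0)\times\R^{kN}$, problem \eqref{lin} is Fredholm of index zero. So it is enough to prove the estimate. We write $\|\phi\|_W=\sup|\phi|/W$.

\step{Step 1: A barrier away from the peaks.}
For $t\ge\sqrt2$ let $w_1(t)=t^{3/2}e^{-t^2/4}$. Then
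$$
-w_1''+\Big(\frac{t^2}4-\frac32\Big)w_1=\frac12\Big(1-\frac3{2t^2}\Big)w_1\ge\frac{w_1}8 .
$$
Hence, for $m>0$ small, $w=w_1+m$ satisfies $-w''+(t^2/4-3/2)w\ge m/2$ on $[\sqrt2,\infty[$; to see this, distinguish $t\le3$ and $t\ge3$. The functions $w$, $w'$, $w''$ are bounded. Let $\tilde w=w(r_0)$ and, for $R>1$,
$$
{\mathcal G}=\{y\in\Oe\mid r_i>R\mbox{ for }1\le i\le k\}.
$$
In ${\mathcal G}\cap\{r_0\ge R\}$ we have $\omega\le Ce^{-R^2/4}+\tau_0$ and $L_\omega\tilde w\ge cm(|\ln\omega|-1)-C$. For $R$ large and $\tau_0$ small, this is bounded below by a positive multiple of $1+|\ln\omega|$. We fix such an $R$. In $\{r_0\le R\}$ we have $U=U_0+o(1)$ and $|\nabla s|^2=c+o(1)$, so $\ln\omega=1/2-r_0^2/4+O(\tau_0)+o(1)$. Thus $L_\omega\tilde w\ge cm/4$ there, if $\tau_0$ and $\eps$ are small. Altogether $L_\omega\tilde w\ge2m'(1+|\ln\omega|)$ in ${\mathcal G}$, for some $m'>0$.

For $y^*\in{\mathcal G}$ let $\Gamma(y)=\exp\big(\gamma_0\sqrt{1+|y-y^*|^2}\big)$. Since $|\nabla\Gamma|+|\Delta\Gamma|\lesssim\gamma_0\Gamma$, we can fix $\gamma_0>0$ so that
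$$
L_\omega(\tilde w\Gamma)\ge m'(1+|\ln\omega|)\Gamma\quad\mbox{in }{\mathcal G}.
$$
The existence of this positive strict supersolution implies the maximum principle for $L_\omega$ in ${\mathcal G}$. We have $W\le W(y^*)\Gamma$, and the $Z_i$ vanish in ${\mathcal G}$. Comparing $\pm\phi$ with a multiple of $W(y^*)\tilde w\Gamma$ and evaluating at $y^*$, we obtain
\begin{equation}\label{outer}
\|\phi\|_W\lesssim\|g\|_*+\max_{1\le i\le k}\ \max_{\{r_i\le R\}}\frac{|\phi|}W .
\end{equation}

\step{Step 2: The multipliers.}
We multiply \eqref{lin} by $Z_i$ and integrate by parts twice. For small $\tau_0$, $\ln\omega$ is bounded on the support of $Z_i$, and we get
\begin{equation}\label{mult}
|a_i|\lesssim W(y_i)\big(\|g\|_*+\|\phi\|_W\big).
\end{equation}

\step{Step 3: Conclusion.}
Suppose that the estimate fails however small $\tau_0$ and $\eps$ are. By \eqref{mult} there is a sequence of data and solutions with $\eps\to0$, $\|\omega-U\|_\infty\to0$, $\|g\|_*\to0$ and $\|\phi\|_W=1$. By \eqref{outer}, along a subsequence, the maximum of $|\phi|/W$ over $\{r_i\le R\}$ stays away from zero for some fixed $i$. Let $V=e^{N/2-|y|^2/4}$ and $Z=\eta(2|y|)\nabla V$. By \eqref{mult} and elliptic estimates, a subsequence of $\phi(y_i+y/\sqrt{c_i})/W(y_i)$ converges in $C^1_{loc}(\R^N)$ to a function $\phi_\infty\not\equiv0$. It satisfies $|\phi_\infty|\le e^{C|y|}$ and, for some $a\in\R^N$,
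$$
{\mathcal H}\phi_\infty:=-\Delta\phi_\infty+\Big(\frac{|y|^2}4-\frac N2-1\Big)\phi_\infty=a\cdot Z,\qquad\int_{\R^N}\phi_\infty Z=0 .
$$
The Hermite functions of degree $n$ are polynomial multiples of $V$ and eigenfunctions of ${\mathcal H}$ with eigenvalue $n-1$. They may be used as test functions, because $\phi_\infty$ grows at most exponentially. Those of degree one are the components of $\nabla V$, and they give $a=0$. The others are then orthogonal to $\phi_\infty$. So, for some $a'\in\R^N$, all the moments of $(\phi_\infty-a'\cdot\nabla V)V$ vanish. The Fourier transform of this function is entire, hence $\phi_\infty=a'\cdot\nabla V$. Finally $\int\phi_\infty Z=0$ gives $a'=0$, a contradiction. \qed

\end{document}
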